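\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Bf}{B^d_{\mathrm f}}
\newcommand{\Bs}{B^d_{\mathrm{sep}}}
\newcommand{\Bc}{B^d_{\mathrm{cyc}}}

\begin{document}

\title{Exact asymptotics and dimension-free bounds for multidimensional Fourier--wavelet coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones, Adcock and Hansen showed that the coherence between Fourier samples and separable Daubechies wavelets decays like $N^{-1}$ in every dimension, provided the frequencies are suitably ordered. We prove that this rate holds for every compactly supported wavelet basis, with any expanding dilation matrix and without smoothness or separability, and we determine the leading term exactly. For separable Daubechies wavelets we characterize the strongly optimal orderings in all dimensions, and find the exact threshold beyond which linear and semi-hyperbolic orderings cease to be optimal. We then show that the best constant in the separable case grows exponentially with the dimension $d$. For Haar wavelets it is asymptotic to a multiple of $(1+2/\pi)^d/\sqrt d$. This growth can be avoided: refining one coordinate at a time, with the same filters and the same approximation spaces, gives a bound $C/N$ with $C$ independent of $d$.
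\end{abstract}

\section{Introduction}

The early theory of compressed sensing, due to Cand\`es, Romberg \& Tao \cite{CRT} and Donoho \cite{Don}, asks for measurements that are nearly uncorrelated with the basis in which the signal is sparse. In Fourier imaging with wavelets, for instance in Magnetic Resonance Imaging, this fails at low frequencies. Subsampling remains possible because the correlations become small at high frequencies \cite{AHPR,KW}. To design a sampling scheme one therefore needs to know how quickly they decay and where the large ones lie.

Krahmer \& Ward \cite{KW} bounded these correlations for discrete Haar wavelets in one and two dimensions. Jones, Adcock \& Hansen treated all Daubechies wavelets, first on the line \cite{JAH1} and then in $d$ dimensions \cite{JAH}. Their main theorem on separable wavelets \cite[Theorem 2.3]{JAH} says that the optimal decay rate is $N^{-1}$, up to unspecified constants depending on $d$. They characterize the strongly optimal orderings of the frequencies when the scaling function satisfies $|\hat\phi(\xi)|\lesssim|\xi|^{-d/2}$, which includes the case $d=2$. Otherwise they obtain optimal orderings, called semi-hyperbolic, and leave the characterization of the decay open. Later, Adcock, Dexter \& Xu \cite{ADX} derived sampling densities in $d$ dimensions from an anisotropic upper bound for discrete Haar wavelets. Coherence estimates of this kind enter the recovery results of \cite{AS}, and the two-dimensional rate of \cite{JAH} is the benchmark against which shearlets were recently found to have slower decay \cite{AFG}.

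These wavelet estimates rest on pointwise decay of the Fourier transform. Here we instead count, scale by scale, the frequencies at which the correlation exceeds a threshold. The count needs only compact support, and it is accurate enough to give the leading term. This in turn lets us see how the problem depends on the dimension.

\subsection{Setup \& Key Concepts: Coherence, Orderings \& Wavelet Bases}

We use the framework of \cite{JAH}. We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. These constants may depend on the dimension, the bases and the orderings. The notation $f\sim g$ means $f/g\to1$. Lebesgue measure is denoted by $|\cdot|$, and $\hat f(\xi)=\int f(x)e^{-2\pi\mathrm i\xi\cdot x}\,dx$.

The Fourier basis $\Bf$ consists of the functions $\chi_n(x)=\epsilon^{d/2}e^{2\pi\mathrm i\epsilon n\cdot x}$, $n\in\Z^d$, restricted to the cube $T_\epsilon=[-(2\epsilon)^{-1},(2\epsilon)^{-1}]^d$. We identify it with $\Z^d$. An \emph{ordering} of a set is a bijection from $\N$ onto it. Given an orthonormal family $B$ and orderings $\rho$ of $\Z^d$ and $\tau$ of $B$, put $U_{kl}=\langle\tau(l),\chi_{\rho(k)}\rangle$. The \emph{coherence} of a matrix is $\mu(U)=\sup_{k,l}|U_{kl}|^2$. Let $\pi_N$ and $Q_N$ project onto the index $N$ and onto the indices $\ge N$. With
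\[
\mu_n:=\sup_{g\in B}|\langle g,\chi_n\rangle|^2,\qquad \cN(t):=\#\{n\in\Z^d:\mu_n>t\},
\]
we have $\mu(\pi_NU)=\mu_{\rho(N)}$ and $\mu(Q_NU)=\sup_{k\ge N}\mu_{\rho(k)}$.

In all our cases the $\mu_n$ are positive and tend to zero, so a \emph{best ordering} lists them as $\mu_1^*\ge\mu_2^*\ge\cdots$. Every ordering satisfies $\mu(Q_NU)\ge\mu_N^*$, with equality for a best ordering. The definitions of \cite{JAH} then take the following form.

\begin{definition}[Optimality]
The \emph{optimal decay rate} of $(\Bf,B)$ is $\mu_N^*$, taken up to $\approx$. An ordering $\rho$ is \emph{optimal} if $\mu_{\rho(N)}\lesssim\mu_N^*$, and \emph{strongly optimal} if $\mu_{\rho(N)}\approx\mu_N^*$. For the pair $(B,\Bf)$ one uses columns in place of rows.
\end{definition}

\begin{definition}[Compactly supported wavelet basis]\label{def:basis}
Let $A$ be a real $d\times d$ matrix whose eigenvalues have modulus greater than $1$, and put $a=|\det A|$ and $D=A^T$. Let $\cG$ be a finite set of compactly supported functions in $L^2(\R^d)$, and write $g_{j,k}(x)=a^{j/2}g(A^jx-k)$. A \emph{compactly supported wavelet basis} is an orthonormal family
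\[
B=B_0\cup\{g_{j,k}:g\in\cG,\ j\ge J,\ k\in\Lambda_{g,j}\},
\]
where $B_0$ is finite, the sets $\Lambda_{g,j}\subset\R^d$ are nonempty, $\sum_g\#\Lambda_{g,j}\approx a^j$, and
\[
L^2([-1,1]^d)\subset\overline{\operatorname{span}}\,B\subset L^2(T_\epsilon).
\]
An ordering of $B$ is \emph{leveled} if it lists $B_0$ first and the other elements by increasing $j$.
\end{definition}

One obtains such a family from any orthonormal basis of $L^2(\R^d)$ made of compactly supported scaling functions and wavelets. Keep the elements whose support meets $(-1,1)^d$, put the scaling functions and finitely many coarse levels into $B_0$, and take $\epsilon$ small. Nonseparable wavelets and multiwavelets are thus included, and so are boundary wavelets on the cube.

\begin{definition}[Separable and cyclic bases]\label{def:sep}
Let $\phi^0=\phi$ and $\phi^1=\psi$ be the Daubechies scaling function and wavelet with $p\ge1$ vanishing moments, supported in $[-p+1,p]$. Fix $J\ge0$ and $\epsilon^{-1}\ge2+2^{2-J}(p-1)$. Both bases below contain the translates by $2^{-J}\Z^d$ of $2^{dJ/2}\prod_i\phi(2^Jx_i)$, and in both we keep only the elements whose support meets $(-1,1)^d$. The wavelets $g_{j,k}$, $k\in\Z^d$, are as follows.
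\begin{itemize}
\item For the \emph{separable basis} $\Bs$, take $A=2I$, $j\ge J$ and $\cG=\{\bigotimes_i\phi^{s_i}:s\in\{0,1\}^d,\ s\ne0\}$.
\item For the \emph{cyclic basis} $\Bc$, take $Ax=(x_2,\dots,x_d,2x_1)$, $j\ge dJ$ and $\cG=\{\psi\otimes\phi\otimes\dots\otimes\phi\}$.
\end{itemize}
\end{definition}

Let $\mathcal V_l,\mathcal W_l$ be the one-dimensional approximation and wavelet spaces. Before the restriction to the cube, level $j=dl+r$ of the cyclic basis, where $0\le r<d$, spans $\mathcal V_{l+1}^{\otimes r}\otimes\mathcal W_l\otimes\mathcal V_l^{\otimes(d-r-1)}$. These $d$ spaces are orthogonal, with sum $\mathcal V_{l+1}^{\otimes d}\ominus\mathcal V_l^{\otimes d}$. So the two constructions decompose the same spaces. The cyclic construction is not new; see \cite{CD,BW} for wavelets with $|\det A|=2$.

\section{Main Results}

\subsection{Fourier to Compactly Supported Wavelets}

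The asymptotics are expressed through the functions
\begin{equation}\label{eq:defs}
W=\max_{g\in\cG}|\hat g|^2,\qquad M(\xi)=\sup_{i\in\Z}a^{-i}W(D^{-i}\xi),\qquad V(u)=|\{M>u\}|,\qquad G(u)=uV(u),
\end{equation}
where $u>0$. None of them depends on $\epsilon$, $J$ or $B_0$.

\begin{theorem}\label{thm:general}
Let $B$ be any compactly supported wavelet basis, in any dimension.
\begin{itemize}
\item[(i)] The optimal decay rate of both $(\Bf,B)$ and $(B,\Bf)$ is $N^{-1}$. Leveled orderings of $B$ are strongly optimal.
\item[(ii)] The function $G$ is continuous, $G(au)=G(u)$, and $0<G\le\frac a{a-1}\|W\|_1$. Moreover,
\[
t\,\cN(t)=G(\epsilon^{-d}t)+o(1)\quad(t\to0),\qquad N\mu_N^*=G(\epsilon^{-d}\mu_N^*)+o(1)\quad(N\to\infty).
\]
\item[(iii)] We have $\liminf N\mu_N^*=\min G$, and the best asymptotic constant is
\[
C(B):=\min_\rho\,\limsup_{N\to\infty}N\mu(Q_NU)=\max G.
\]
Furthermore,
\[
\sum_{k\le N}\mu_k^*\sim\kappa(B)\log N,\qquad\text{where}\quad\kappa(B):=\frac1{\log a}\int_1^aV(u)\,du\le\frac{\|W\|_1}{\log a}.
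\]
\end{itemize}
\end{theorem}

For $B=\Bs$, part (i) gives the rates of \cite[Theorem 2.3]{JAH}. The general case cannot be reached with the orderings used there: Example \ref{ex:rough} gives separable wavelets for which all of those orderings fail.

\subsection{Fourier to Separable Daubechies Wavelets}

The squared modulus of the Daubechies low-pass filter is
\[
m(\xi)=\cos^{2p}(\pi\xi)\,P_p(\sin^2\pi\xi),\qquad P_p(y)=\sum_{k=0}^{p-1}\binom{p-1+k}ky^k.
\]
The relevant exponent is $\beta:=-\log_2m(1/3)=2p-\log_2P_p(3/4)$. Its first values, rounded, are
\[
\begin{array}{c|ccccccc}
p&1&2&3&4&5&6&7\\\hline
\beta&2&2.678&3.272&3.825&4.353&4.864&5.363
\end{array}
\]
For $n\in\Z^d$, let $\bar n_1\ge\dots\ge\bar n_d$ be the numbers $\max(|n_i|,1)$ in decreasing order. Let $L$ be the least integer with $L\ge J$ and $2^L\ge\bar n_1$, and set
\[
F(n)=\max_{J\le j\le L}\,2^{-dj}\prod_{l=j+1}^L\prod_{i=1}^dm(\epsilon2^{-l}n_i).
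\]
For $b>1$ and $q=\lceil d/b\rceil$, set
\[
K_b(n)=(\bar n_1\cdots\bar n_{q-1})^b\,\bar n_q^{\,d-(q-1)b}.
\]

\begin{definition}[Classes of orderings]
Write $n\preceq n'$ if $|n_i|\le|n_i'|$ for all $i$. An ordering $\rho$ is \emph{monotone} if $\rho^{-1}(n)\lesssim\rho^{-1}(n')$ for all $n\preceq n'$. It is \emph{linear} if $\rho^{-1}(n)\approx\bar n_1^d$. It has \emph{order} $r$, for a real number $1\le r<d$, if $\rho^{-1}\approx K_{d/r}$.
\end{definition}

The linear, semi-hyperbolic and hyperbolic Fourier orderings of \cite{JAH} are all monotone. A semi-hyperbolic ordering of integer order $r<d$ lists the frequencies by increasing $\bar n_1\cdots\bar n_r$, and it has order $r$ in our sense by Lemma \ref{lem:K}.

\begin{theorem}\label{thm:orderings}
Let $B=\Bs$, with $d,p\ge1$ arbitrary.
\begin{itemize}
\item[(i)] We have $\mu_n\approx F(n)$, so $\rho$ is strongly optimal if and only if $F(\rho(N))\approx N^{-1}$. The function $V$ is invertible, and
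\[
N\mu_N^*=\Theta(\epsilon^dN)+o(1),\qquad\text{where}\quad\Theta(x):=xV^{-1}(x)=\Theta(2^dx).
\]
\item[(ii)] A monotone ordering is optimal if and only if $\rho^{-1}\lesssim K_\beta$. Every ordering of order $r$ satisfies
\[
\mu(Q_NU)\approx N^{-\min(1,\,r\beta/d)},
\]
so it is optimal if and only if $r\beta\ge d$.
\item[(iii)] If $d\le\beta$, the strongly optimal orderings are exactly the linear ones. If $d>\beta$, then no linear ordering is optimal and no monotone ordering is strongly optimal.
\end{itemize}
\end{theorem}

Thus the least $p$ for which linear orderings are optimal in dimensions $3$, $4$ and $5$ is $3$, $5$ and $7$ respectively.

Some parts of this theorem have antecedents. The first sentence of (iii), and the sufficiency of $r\beta\ge d$ for integer $r$, follow from \cite{JAH} and the classical estimate \eqref{eq:CC} below. The converse stated in \cite{JAH} is that optimality forces $\phi\in C^l$ whenever $l+1<d/(2r)$. It is proved by testing along a coordinate axis, as we also do. The weight $K_2$ is the square of the one used for Haar wavelets in \cite{ADX}.

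\subsection{Dependence on the Dimension}

Let $w=\max(|\hat\phi|^2,|\hat\psi|^2)$ and $\gamma=\int_\R w$. Let $\sigma^2$ be the variance of $\log w(X)$, where $X$ has density $w/\gamma$.

\begin{theorem}\label{thm:dimension}
Fix $p\ge1$.
\begin{itemize}
\item[(i)] We have $0<\sigma<\infty$ and $\gamma=1+\int_0^1|2m-1|\in(1,2)$. As $d\to\infty$,
\[
C(\Bs)\sim\frac{\gamma^d}{\sigma\sqrt{2\pi d}},\qquad\kappa(\Bs)\sim\frac{\gamma^d}{d\log2}.
\]
\item[(ii)] For every $d$ we have $C(\Bc)\le2$ and $\kappa(\Bc)\le1/\log2$. Moreover, there are $\delta_p,C_p>0$, depending only on $p$, with the following property. If $\epsilon2^{-J}\le\delta_p$, then a best ordering of $\Bf$ and a leveled ordering of $\Bc$ give
\[
\mu(Q_NU)\le\frac{C_p}N,\qquad\mu(UQ_N)\le\frac2N,\qquad\text{for all }N,d\in\N.
\]
\end{itemize}
\end{theorem}

For example, $\gamma=1+2/\pi$ when $p=1$, and $\gamma=1+7/(3\pi)$ when $p=2$. Since $\kappa$ is an average of $G$, part (i) also shows that $G$ is not constant for large $d$, so that $N\mu_N^*$ has no limit.

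\subsection{Outline for the Remainder}

Section \ref{sec:tools} collects the counting tools and Section \ref{sec:1d} the one-dimensional estimates. Sections \ref{sec:general}, \ref{sec:sep} and \ref{sec:dim} prove the three theorems in turn. Section \ref{sec:cs} relates them to subsampling.

\section{Tools for Counting Large Coherences}\label{sec:tools}

Let $B$ be as in Definition \ref{def:basis}. Its elements are supported in $T_\epsilon$, so
\begin{equation}\label{eq:entry}
|\langle g_{j,k},\chi_n\rangle|^2=\epsilon^da^{-j}|\hat g(\epsilon D^{-j}n)|^2.
\end{equation}
The frequencies at which level $j$ has an entry of squared modulus greater than $t$ therefore form the set
\[
E_j(t)=\{n\in\Z^d:\epsilon^da^{-j}W(\epsilon D^{-j}n)>t\}.
\]
The first lemma is a form of the Plancherel--P\'olya inequality \cite{PP}.

\begin{lemma}\label{lem:PP}
There is a function $W^\#\in L^1(\R^d)$, $W^\#\ge0$, such that for all $j\ge J$ and $t>0$,
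\[
t\,\#E_j(t)\le s\,|\{W^\#>s\}|,\qquad\text{where } s=\epsilon^{-d}a^jt.
\]
\end{lemma}
\begin{proof}
Since $\|D^{-j}\|\to0$, the cells $\epsilon D^{-j}(n+[0,1)^d)$, $j\ge J$, have diameter at most some $R$. Put $W^\#(\xi)=\sup_{|h|\le R}W(\xi+h)$. The cells with $n\in E_j(t)$ are disjoint, have volume $t/s$, and lie in $\{W^\#>s\}$. This gives the inequality.

For integrability, take $\eta\in C_c^\infty$ equal to $1$ on the supports of all $g\in\cG$. The function $\zeta=\sup_{|h|\le R}|\hat\eta(\cdot+h)|$ is integrable. From $\hat g=\hat g*\hat\eta$ we get $W^\#\le\sum_g(|\hat g|*\zeta)^2$, and the right side is integrable by Young's inequality.
\end{proof}

The next lemma sums these bounds over all scales without a logarithmic loss.

\begin{lemma}\label{lem:geo}
If $f\ge0$ is integrable and $u>0$, then $\sum_{i\in\Z}a^iu\,|\{f>a^iu\}|\le\frac a{a-1}\|f\|_1$.
\end{lemma}
\begin{proof}
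For each $\xi$, the numbers $a^iu$ smaller than $f(\xi)$ have sum at most $\frac a{a-1}f(\xi)$. Integrate in $\xi$.
\end{proof}

In Section \ref{sec:dim} we use two results from probability. For a real random variable $Z$, write $\cQ(Z)=\sup_y\PP(y\le Z\le y+1)$.

\begin{theorem}[Stone \cite{Stone}]\label{thm:stone}
Let $S_d$ be a sum of $d$ independent copies of a nonlattice random variable with mean $\nu$ and variance $\sigma^2\in(0,\infty)$. For each $h>0$, uniformly in $x\in\R$ as $d\to\infty$,
\[
\sigma\sqrt{2\pi d}\;\PP(x<S_d\le x+h)=h\,e^{-(x-d\nu)^2/(2\sigma^2d)}+o(1).
\]
\end{theorem}

\begin{theorem}[Kolmogorov--Rogozin; see \cite{Ess}]\label{thm:KR}
There is an absolute constant $C$ such that independent random variables $Z_1,\dots,Z_k$ satisfy $\cQ(\sum_iZ_i)\le C\big(\sum_i(1-\cQ(Z_i))\big)^{-1/2}$.
\end{theorem}

\section{One-dimensional Wavelets and Decay Estimates}\label{sec:1d}

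Write $f_0=|\hat\phi|^2$ and $f_1=|\hat\psi|^2$. We recall the following facts from \cite[Chapters 5, 6]{Dau}. The trigonometric polynomial $m$ is even and $1$-periodic, vanishes exactly on $\frac12+\Z$, and satisfies $m(\xi)+m(\xi+\frac12)=1$. Also $\sum_{k\in\Z}f_0(\xi+k)=1$ and
\begin{equation}\label{eq:refine}
f_0(\xi)=\prod_{l\ge1}m(2^{-l}\xi),\qquad f_0(\xi)+f_1(\xi)=f_0(\xi/2).
\end{equation}
In particular $f_0,f_1\le1$, and $f_0$ is positive on $(-1,1)$ and zero on $\Z\setminus\{0\}$.

We use the decay estimate of Cohen \& Conze \cite{CC}; see \cite[Section 7.1.2]{Dau}:
\begin{equation}\label{eq:CC}
f_0(\xi)\lesssim(1+|\xi|)^{-\beta}.
\end{equation}
By \eqref{eq:refine} it holds for $f_1$ too. We have $\beta\ge2$, because $P_p(3/4)\le(3/2)^{p-1}P_p(1/2)=3^{p-1}$.

That \eqref{eq:CC} is attained along the sequence $2^l/3$ is classical \cite[Section 7.1.2]{Dau}. We need it to be attained on each sampling lattice, and we also need an improvement near the integers.

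\begin{lemma}\label{lem:1d}
The following hold with constants depending only on $m$.
\begin{itemize}
\item[1.)] $f_0(2^l/3+x)\gtrsim2^{-\beta l}$ for integers $l\ge0$ and $|x|\le1/4$.
\item[2.)] For $0<\delta\le1/2$ and $k\in\Z$ there is an integer $k'\ge|k|$ with $f_0(\delta k')\gtrsim\max(1,\delta|k|)^{-\beta}$.
\item[3.)] $f_0(\xi)\lesssim\operatorname{dist}(\xi,\Z)^2|\xi|^{-\beta}$ for $|\xi|\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
1.) By \eqref{eq:refine},
\[
f_0(2^l/3+x)=f_0(1/3+2^{-l}x)\prod_{i=1}^lm(2^{l-i}/3+2^{-i}x).
\]
The first factor is bounded below. Now $2^{l-i}/3\equiv\pm1/3$ modulo $1$, and $\log m$ is Lipschitz on $[5/24,11/24]$. So the $i$th factor of the product is at least $m(1/3)e^{-C2^{-i}}$, and the product is at least $e^{-C}2^{-\beta l}$.

2.) If $\delta|k|\le1/2$, take $k'=|k|$. Otherwise choose $l$ with $2\delta|k|\le2^l/3<4\delta|k|$ and an integer $k'$ with $|\delta k'-2^l/3|\le1/4$. Then $k'\ge|k|$, and 1.) applies.

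3.) With $\eta\in C_c^\infty$ equal to $1$ on the support of $\phi$, we have $(\hat\phi)'=\hat\phi*(\hat\eta)'$. Since $(\hat\eta)'$ decays rapidly, \eqref{eq:CC} gives $|(\hat\phi)'(\xi)|\lesssim(1+|\xi|)^{-\beta/2}$. Integrate from the integer nearest to $\xi$, where $\hat\phi$ vanishes.
\end{proof}

\section{General Wavelet Bases: Proof of Theorem \ref{thm:general}}\label{sec:general}

\subsection{The Optimal Decay Rate: Proving Part (i)}

Each $\mu_n$ is positive, since $\chi_n$ is not orthogonal to $L^2([-1,1]^d)$. Let $c_n=\max_{g\in B_0}|\langle g,\chi_n\rangle|^2$, with $c_n=0$ if $B_0$ is empty. By Bessel's inequality $(c_n)$ is summable. Hence
\begin{equation}\label{eq:coarse}
t\,\#\{n:c_n>t\}\ \text{ is bounded, and tends to $0$ as }t\to0.
\end{equation}
By \eqref{eq:entry},
\begin{equation}\label{eq:union}
\{n:\mu_n>t\}=\{n:c_n>t\}\cup\bigcup_{j\ge J}E_j(t).
\end{equation}
Lemmas \ref{lem:PP} and \ref{lem:geo} now show that $t\,\cN(t)$ is bounded. So a best ordering exists and $\mu_N^*\lesssim N^{-1}$. The matching lower bound will follow from part (ii), since $\min G>0$.

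We turn to the columns. The cells of the lattice $\epsilon D^{-j}\Z^d$ shrink to points, so $\sup_n|\hat g(\epsilon D^{-j}n)|\to\|\hat g\|_\infty>0$. No column of $U$ is zero. Thus \eqref{eq:entry} gives $\sup_n|\langle g_{j,k},\chi_n\rangle|^2\approx a^{-j}$. In a leveled ordering the elements of level $j$ occupy positions $N\approx a^j$. Hence $\mu(U\pi_N)\approx N^{-1}$, and the same is then true of the decreasing rearrangement of this sequence.

\subsection{Passing to the Continuum: Proving Part (ii)}

Put $O_i(u)=\{\xi:a^{-i}W(D^{-i}\xi)>u\}$. These sets are open and bounded, their union is $\{M>u\}$, and $|O_i(u)|=a^i|\{W>a^iu\}|$. Therefore
\begin{equation}\label{eq:sandwich}
u\,|\{W>u\}|\le G(u)\le\sum_{i\in\Z}a^iu\,|\{W>a^iu\}|\le\frac a{a-1}\|W\|_1.
\end{equation}
From $M(D\xi)=a^{-1}M(\xi)$ we get $V(u/a)=aV(u)$, that is, $G(au)=G(u)$. The left side of \eqref{eq:sandwich} is positive for small $u$, so $G>0$ everywhere.

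Each $|\hat g|^2$ is real analytic and tends to zero at infinity. Hence $\{W=s\}$ is a null set for every $s>0$, and each $O_i(u)$ has null boundary. By \eqref{eq:sandwich}, almost every $\xi$ lies in only finitely many of the sets $O_i(u/2)$. If such a $\xi$ has $M(\xi)=u$, the supremum defining $M(\xi)$ is attained. It follows that $\{M=u\}$ is null, and so $V$ and $G$ are continuous.

Fix $u>0$ and put $t_k=\epsilon^da^{-k}u$. For $k+i\ge J$,
\[
E_{k+i}(t_k)=\{n:\epsilon D^{-k}n\in O_i(u)\}.
\]
For fixed $I$, the set $\bigcup_{|i|\le I}O_i(u)$ is bounded and has null boundary. The cells of $\epsilon D^{-k}\Z^d$ have volume $t_k/u$ and diameter tending to zero. Therefore
\[
t_k\,\#\bigcup_{|i|\le I}E_{k+i}(t_k)\longrightarrow u\,\Big|\bigcup_{|i|\le I}O_i(u)\Big|\qquad(k\to\infty).
\]
By Lemma \ref{lem:PP}, the other levels contribute at most $\sum_{|i|>I}a^iu\,|\{W^\#>a^iu\}|$ to $t_k\cN(t_k)$. This bound does not depend on $k$, and it tends to zero as $I\to\infty$ by Lemma \ref{lem:geo}. Using \eqref{eq:coarse} and \eqref{eq:union}, we conclude that
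\[
\epsilon^da^{-k}\,\cN(\epsilon^da^{-k}u)\longrightarrow V(u)\qquad(k\to\infty).
\]
The left side is monotone in $u$ and the limit is continuous, so the convergence is uniform on $[1,a]$. Every $t>0$ can be written as $\epsilon^da^{-k}u$ with $u\in[1,a]$, which proves the first formula in (ii).

For the second, use $\cN(\mu_N^*)<N\le\cN(t)$ for $t<\mu_N^*$, apply the first formula to both sides, and let $t\uparrow\mu_N^*$.

\subsection{The Best Constants: Proving Part (iii)}

By (ii), all limit points of $N\mu_N^*$ lie between $\min G$ and $\max G$. For $N=\cN(t)$ we have $\mu_{N+1}^*\le t<\mu_N^*$. Letting $t\to0$ through values at which $G(\epsilon^{-d}t)$ is maximal, or minimal, shows that both endpoints are limit points. Since $\mu(Q_NU)\ge\mu_N^*$, with equality for a best ordering, we obtain $C(B)=\max G$.

Next,
\[
\sum_{k\le N}\mu_k^*=N\mu_N^*+\int_{\mu_N^*}^1t\,\cN(t)\,\frac{dt}t.
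\]
The periodic function $x\mapsto G(e^x)$ has mean $\kappa(B)$, and $\log(1/\mu_N^*)\sim\log N$. So (ii) gives the asymptotics of the sum. Finally, \eqref{eq:sandwich} yields
\[
\int_1^aV(u)\,du\le\sum_{i\in\Z}\int_{a^i}^{a^{i+1}}|\{W>s\}|\,ds=\|W\|_1.
\]
This completes the proof of Theorem \ref{thm:general}.

\section{Separable Daubechies Wavelets: Proof of Theorem \ref{thm:orderings}}\label{sec:sep}

\subsection{Characterizing the Decay: Proving Part (i)}

We first express the coherence through the scaling function alone. Put $\Pi_j(n)=\prod_if_0(\epsilon2^{-j}n_i)$, which is nondecreasing in $j$ by \eqref{eq:refine}.

\begin{lemma}\label{lem:scaling}
We have $\mu_n\approx\sup_{j\ge J}2^{-dj}\Pi_j(n)\approx F(n)$.
\end{lemma}
\begin{proof}
By \eqref{eq:entry}, $\epsilon^{-d}\mu_n$ is the supremum of $2^{-dJ}\Pi_J(n)$ and of the numbers $2^{-dj}\prod_if_{s_i}(\epsilon2^{-j}n_i)$ with $j\ge J$ and $s\ne0$. By \eqref{eq:refine},
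\[
\sum_{s\ne0}\prod_if_{s_i}(\epsilon2^{-j}n_i)=\Pi_{j+1}(n)-\Pi_j(n).
\]
This gives $\mu_n\lesssim\sup_{j\ge J}2^{-dj}\Pi_j(n)$. It also gives $\Pi_{j+1}(n)-\Pi_j(n)\lesssim2^{dj}\mu_n$. Since $\Pi_J(n)\lesssim\mu_n$, summing yields $\Pi_j(n)\lesssim2^{dj}\mu_n$.

Let $L$ be as in the definition of $F$. Since $|\epsilon2^{-L}n_i|\le1/2$, we have $\Pi_L(n)\approx1$. The terms with $j>L$ can therefore be dropped at the cost of a constant. For $j\le L$, \eqref{eq:refine} gives $\Pi_j(n)=\Pi_L(n)\prod_{l=j+1}^L\prod_im(\epsilon2^{-l}n_i)$.
\end{proof}

As $\mu_N^*\approx N^{-1}$, this characterizes the strongly optimal orderings.

On the orthant $(0,\infty)^d$, estimate \eqref{eq:CC} and $\beta\ge2$ give
\[
2^{-di}W(2^{-i}\xi)\lesssim\min\big(2^{-di},\,2^{di}(\xi_1\cdots\xi_d)^{-2}\big).
\]
This tends to zero locally uniformly as $|i|\to\infty$, so $M$ is continuous on the orthant. It is positive at $(\frac12,\dots,\frac12)$ and satisfies $M(2\xi)=2^{-d}M(\xi)$, so it takes every positive value there. Thus $\{u<M<u'\}$ contains a nonempty open set whenever $0<u<u'$. It follows that $V$ is a strictly decreasing homeomorphism of $(0,\infty)$, and that $\Theta$ is continuous with $\Theta(2^dx)=\Theta(x)$.

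Put $u_N=\epsilon^{-d}\mu_N^*$. Theorem \ref{thm:general}(ii) gives $V(u_N)\sim\epsilon^dN$. By uniform continuity of $x\mapsto\Theta(e^x)$,
\[
N\mu_N^*=G(u_N)+o(1)=\Theta(V(u_N))+o(1)=\Theta(\epsilon^dN)+o(1).
\]

\subsection{Monotone Orderings: Proving Part (ii)}

\begin{lemma}\label{lem:K}
For $b>1$,
\begin{equation}\label{eq:var}
K_b(n)=\min_{T\ge1}\,T^d\prod_{i=1}^d\max(1,|n_i|/T)^b.
\end{equation}
Moreover $\#\{n:K_b(n)\le x\}\approx x$ for $x\ge1$. Consequently, any ordering by increasing $K_b$ satisfies $\rho^{-1}\approx K_b$.
\end{lemma}
\begin{proof}
As a function of $\log T$, the logarithm of the expression in \eqref{eq:var} is piecewise linear with slope $d-b\,\#\{i:|n_i|>T\}$. The slope is at most $0$ for $1\le T<\bar n_q$ and positive for $T>\bar n_q$. So the minimum is at $T=\bar n_q$, where the value is $K_b(n)$.

The lower bound on the count follows from $K_b(n)\le\bar n_1^d$. For the upper bound write $K_b(n)=\prod_i\bar n_i^{b_i}$, where $b_1+\dots+b_i=\min(ib,d)$. Given integers $k_1\ge\dots\ge k_d\ge0$, there are $\lesssim2^{\sum k_i}$ points with $2^{k_i}\le\bar n_i<2^{k_i+1}$ for all $i$. Put $h_i=k_i-k_{i+1}$ and $c=\min(b-1,1)$. Summation by parts gives
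\[
\sum_i(b_i-1)k_i=\sum_{i<d}\big(\min(ib,d)-i\big)h_i\ge c\sum_{i<d}h_i.
\]
If one of these points has $K_b(n)\le x$, then $2^{\sum k_i}\le x\,2^{-c\sum h_i}$. Summing the geometric series in $k_d$ with the $h_i$ fixed, and then summing over the $h_i$, gives a total $\lesssim x$.
\end{proof}

By \eqref{eq:var}, $K_b(n)$ is nondecreasing both in $b$ and with respect to $\preceq$. On the first axis, $K_b(ke_1)=k^{\min(b,d)}$ for $k\ge1$. The main step is to identify the least monotone majorant of the coherence.

\begin{proposition}\label{prop:envelope}
We have $\bar\mu_n:=\sup_{n'\succeq n}\mu_{n'}\approx1/K_\beta(n)$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:CC} and part 2.) of Lemma \ref{lem:1d}, with $\delta=\epsilon2^{-j}$, in each coordinate. Uniformly in $j\ge J$, this gives
\[
\sup_{n'\succeq n}\Pi_j(n')\approx\prod_i\max(1,2^{-j}|n_i|)^{-\beta}.
\]
Multiply by $2^{-dj}$, take the supremum over $j$, and use Lemma \ref{lem:scaling}. The result follows from \eqref{eq:var}, because every $T\ge1$ is within a factor $2^{J+1}$ of some $2^j$ with $j\ge J$.
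\end{proof}

If $\rho^{-1}\lesssim K_\beta$, then $\mu_n\lesssim1/\rho^{-1}(n)$, so $\rho$ is optimal. Conversely, let $\rho$ be monotone and optimal. For $n'\succeq n$ we have $\mu_{n'}\lesssim1/\rho^{-1}(n')\lesssim1/\rho^{-1}(n)$. Taking the supremum over $n'$ gives $\rho^{-1}\lesssim K_\beta$.

Now let $\rho$ have order $r$, and put $b=d/r\in(1,d]$. If $b\le\beta$, then $K_b\le K_\beta$, so $\rho$ is optimal and $\mu(Q_NU)\approx N^{-1}$.

Suppose $b>\beta$. Then \eqref{eq:var} gives $K_\beta\ge K_b^{\beta/b}$, and hence $\mu(Q_NU)\lesssim N^{-\beta/b}$. For the lower bound take $k=\lceil CN^{1/b}\rceil$. Every $n'\succeq ke_1$ has $\rho^{-1}(n')\gtrsim k^b$, so $\rho^{-1}(n')\ge N$ if the constant $C$ is large enough. Therefore
\[
\mu(Q_NU)\ge\bar\mu_{ke_1}\approx k^{-\beta}\approx N^{-\beta/b}.
\]

\subsection{The Threshold for Strong Optimality: Proving Part (iii)}

Let $d\le\beta$. Then $K_\beta(n)=\bar n_1^d$, so $\mu_n\lesssim\bar n_1^{-d}$. The term $j=L$ in $F$ gives the reverse inequality. Hence an ordering is strongly optimal exactly when it is linear.

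Let $d>\beta$. A linear ordering has $\rho^{-1}(ke_1)\approx k^d$, whereas $K_\beta(ke_1)=k^\beta$. By part (ii) it is not optimal.

Suppose that some monotone $\rho$ were strongly optimal. Then $\mu_{n'}\lesssim\mu_n$ whenever $n'\succeq n$, so Proposition \ref{prop:envelope} gives
\begin{equation}\label{eq:contra}
\mu_{ke_1}\gtrsim k^{-\beta},\qquad k\in\N.
\end{equation}
Fix $j_0>J$ and put $\delta=\epsilon2^{-j_0}$. In Lemma \ref{lem:scaling}, bound the terms with $j\ge j_0$ by \eqref{eq:CC}. The terms with $j<j_0$ are at most $\Pi_{j_0}(ke_1)=f_0(\delta k)$, to which part 3.) of Lemma \ref{lem:1d} applies. For $k\ge1/\delta$ we obtain
\[
k^\beta\mu_{ke_1}\le C\big(2^{-(d-\beta)j_0}+\delta^{-\beta}\operatorname{dist}(\delta k,\Z)^2\big),
\]
with $C$ independent of $j_0$ and $k$. Every real $\delta$ satisfies $\liminf_k\operatorname{dist}(\delta k,\Z)=0$. Hence $\liminf_kk^\beta\mu_{ke_1}\le C2^{-(d-\beta)j_0}$. As $j_0$ is arbitrary, this contradicts \eqref{eq:contra} and completes the proof of Theorem \ref{thm:orderings}.

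Outside the Daubechies family, monotone orderings can miss the optimal rate by almost a full power of $N$.

\begin{example}\label{ex:rough}
For $0<\theta<1/2$ let $m(\xi)=(1-\theta)\cos^2(3\pi\xi)+\theta\cos^2(\pi\xi)$. Then $m(0)=1$, $m(\xi)+m(\xi+\frac12)=1$, and $m$ vanishes only on $\frac12+\Z$. By spectral factorization and the orthonormality criterion in \cite[Sections 6.1--6.3]{Dau}, $m$ comes from an orthonormal wavelet with four filter coefficients. Form its separable basis in any dimension $d\ge1$.

The proof of part 1.) of Lemma \ref{lem:1d} applies unchanged, now with $\beta=-\log_2(1-3\theta/4)$. Choose integers $k_l$ with $|\epsilon2^{-J}k_l-2^l/3|\le1/4$, and let $n=(k_l,\dots,k_l)$. The scaling functions give $\mu_n\gtrsim2^{-\beta dl}$. There are $(2k_l+1)^d$ points $n'\preceq n$, so a monotone ordering has $\rho^{-1}(n)\gtrsim2^{dl}$. Thus every monotone ordering satisfies $\mu(Q_NU)\gtrsim N^{-\beta}$, and $\beta\to0$ as $\theta\to0$. By Theorem \ref{thm:general}, the optimal rate is nevertheless $N^{-1}$.
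\end{example}

\section{High Dimensions: Proof of Theorem \ref{thm:dimension}}\label{sec:dim}

In this section all constants depend only on $p$.

\subsection{The Separable Basis: Proving Part (i)}

By \eqref{eq:refine}, $w(2\xi)=\max(m(\xi),1-m(\xi))f_0(\xi)$. Since the integer translates of $f_0$ sum to $1$,
\[
\gamma=2\int_0^1\max(m,1-m)=1+\int_0^1|2m-1|\in(1,2).
\]
Let $X=(X_1,\dots,X_d)$ have independent coordinates with density $w/\gamma$. The variable $\log w(X_1)$ has finite variance by \eqref{eq:CC}. It has no atoms, because the positive level sets of $w$ are null. So it is nonlattice and $\sigma>0$. Let $\nu$ be its mean, and put
\[
S=\sum_i\log w(X_i),\qquad H(x)=\E\big[e^{x-S};\,S>x\big],\qquad\ell=d\log2.
\]

\textbf{Reduction to $H$.} The function $\widetilde W(\xi)=\prod_iw(\xi_i)$ satisfies $e^x|\{\widetilde W>e^x\}|=\gamma^dH(x)$. We have $W\le\widetilde W$, with equality unless $f_0(\xi_i)>f_1(\xi_i)$ for every $i$. This exceptional event has probability $\theta^d$, where $\theta=\PP(f_0(X_1)>f_1(X_1))$. Here $\theta<1$, since $f_0$ and $f_1$ are distinct and have the same integral. So \eqref{eq:sandwich} gives
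\begin{equation}\label{eq:GH}
H(x)-\theta^d\le\gamma^{-d}G(e^x)\le\sum_{i\in\Z}H(x+i\ell).
\end{equation}

\textbf{The maximum of $H$.} Split $(x,\infty)$ into intervals of length $h$ and apply Theorem \ref{thm:stone}. This gives
\[
\limsup_{d\to\infty}\,\sigma\sqrt{2\pi d}\,\sup_xH(x)\le\sum_{k\ge0}he^{-kh},\qquad
\liminf_{d\to\infty}\,\sigma\sqrt{2\pi d}\,H(d\nu)\ge\sum_{k\ge0}he^{-(k+1)h},
\]
the second by Fatou's lemma. Both sums tend to $1$ as $h\to0$. Hence $\sup H\sim(\sigma\sqrt{2\pi d})^{-1}$.

\textbf{The other scales.} By periodicity of $G$ we may assume $|x-d\nu|\le\ell/2$. The sum
\[
\sum_{i\ne0}e^{x+i\ell-S}\,\mathbf 1_{\{S>x+i\ell\}}
\]
is always at most $2$. On the event $|S-d\nu|\le\ell/4$ only terms with $i\le-1$ occur, and the sum is at most $2e^{-\ell/4}$. The complement of this event has probability $O(1/d)$ by Chebyshev's inequality. Thus $\sum_{i\ne0}H(x+i\ell)=O(1/d)$. Now \eqref{eq:GH} yields $\max G\sim\gamma^d/(\sigma\sqrt{2\pi d})$, as required.

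\textbf{The mean of $G$.} We have $\int_\R H=1$ and
\[
\int_{|x-d\nu|\le\ell/2}H(x)\,dx\ge(1-e^{-\ell/4})\,\PP(|S-d\nu|\le\ell/4)\longrightarrow1.
\]
Integrating \eqref{eq:GH} over $|x-d\nu|\le\ell/2$ therefore gives $\gamma^{-d}\ell\,\kappa(\Bs)\to1$.

\subsection{The Cyclic Basis: Proving Part (ii)}

Here $a=2$ and $\|W\|_1=1$, so the bounds on $C(\Bc)$ and $\kappa(\Bc)$ follow from Theorem \ref{thm:general}. It remains to prove the bounds for all $N$.

Let $j=dl+r$ with $0\le r<d$. The entries of $U$ at level $j$ have squared modulus
\begin{equation}\label{eq:product}
R_j(n)=\prod_{i=1}^d\delta_if_{s_i}(\delta_in_i).
\end{equation}
Here $\delta_i=\epsilon2^{-l-1}$ for $i\le r$, $\delta_i=\epsilon2^{-l}$ for $i>r$, and $s_i=1$ exactly when $i=r+1$. By Parseval's identity each factor is a probability distribution on $\Z$.

\textbf{Columns.} We have $R_j\le\epsilon^d2^{-j}$. At scale $l\ge J$, the number of translates of $\phi$, or of $\psi$, whose support meets $(-1,1)$ is $2^{l+1}+2p-2\le2^l/\epsilon$. So there are at most $\epsilon^{-d}2^{dJ}$ scaling functions and at most $\epsilon^{-d}2^j$ wavelets at level $j$. A wavelet of level $j$ therefore has position $N\le\epsilon^{-d}2^{j+1}$. The squared entries for the scaling functions are at most $\epsilon^d2^{-dJ}$. In both cases $\mu(U\pi_N)\le2/N$, and so $\mu(UQ_N)\le2/N$.

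\textbf{Rows.} For small $\delta>0$ and $s\in\{0,1\}$, let $Z_{s,\delta}=-\log f_s(\delta k)$, where $k\in\Z$ is drawn with probability $\delta f_s(\delta k)$.

\begin{lemma}\label{lem:Z}
There are $\delta_p,c,C>0$ such that, for $0<\delta\le\delta_p$ and $s\in\{0,1\}$,
\[
|\E Z_{s,\delta}-\E Z_{s,\delta/2}|\le\log2-\tfrac12,\qquad\operatorname{Var}Z_{s,\delta}\le C,\qquad\cQ(Z_{s,\delta})\le1-c.
\]
\end{lemma}
\begin{proof}
Let $Z_s=-\log f_s(X)$, where $X$ has density $f_s$. Let $v$ be continuous with $v(z)=O(1+z^2)$. Then $f_s\cdot v(-\log f_s)$, set to zero where $f_s=0$, is continuous, and it is $O((1+|\xi|)^{-3/2})$ by \eqref{eq:CC}. Its Riemann sums therefore converge to its integral. So $Z_{s,\delta}\to Z_s$ in distribution as $\delta\to0$, with convergence of the first two moments. This gives the first two claims.

The function $f_s$ is continuous and takes every value in $(0,\max f_s]$. Hence there is a $z$ for which $\PP(Z_s<z)$ and $\PP(Z_s>z+1)$ are both positive. For small $\delta$ the corresponding probabilities for $Z_{s,\delta}$ exceed some $c>0$. A closed interval of length $1$ misses one of these two half-lines, which gives the last claim.
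\end{proof}

Assume $\epsilon2^{-J}\le\delta_p$. Let $Y_j=-\log R_j(n)$, where $n$ is drawn from $R_j$. By \eqref{eq:product}, $Y_j$ equals $j\log2-d\log\epsilon$ plus a sum of $d$ independent variables $Z_{s_i,\delta_i}$.

On passing from $j$ to $j+1$, the list of these variables changes, up to order, in just one place, where $\delta$ is halved. The variable concerned has $s=0$ if $r<d-1$, and $s=1$ if $r=d-1$. So Lemma \ref{lem:Z} gives
\begin{equation}\label{eq:drift}
\E Y_{j+1}-\E Y_j\ge\tfrac12.
\end{equation}

Let $I$ be a closed interval of length $1$, and put $\Delta_j=\operatorname{dist}(\E Y_j,I)$. We claim that
\begin{equation}\label{eq:local}
\PP(Y_j\in I)\le Cd^{-1/2}\min(1,d/\Delta_j^2).
\end{equation}
For $d=1$ this is Chebyshev's inequality. For $d\ge2$, write $Y_j-\E Y_j=T_1+T_2$, where $T_1$ and $T_2$ are independent centered sums with at least $d/3$ terms each. If $Y_j\in I$, then $|T_1|$ or $|T_2|$ is at least $\Delta_j/2$. Conditioning on that variable gives
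\[
\PP(Y_j\in I)\le\PP(|T_1|\ge\Delta_j/2)\,\cQ(T_2)+\PP(|T_2|\ge\Delta_j/2)\,\cQ(T_1).
\]
Chebyshev's inequality, Theorem \ref{thm:KR} and Lemma \ref{lem:Z} now prove \eqref{eq:local}.

By \eqref{eq:drift}, for each integer $k\ge0$ there are at most seven indices $j$ with $k\le\Delta_j<k+1$. Since $1+\sum_{k\ge1}\min(1,d/k^2)=O(\sqrt d)$, summing \eqref{eq:local} gives
\[
\sum_{j\ge dJ}\PP(Y_j\in I)\le C,
\]
uniformly in $I$ and $d$. For $t=e^{-x}$ it follows that
\[
\sum_jt\,\#\{n:R_j(n)>t\}=\sum_j\E\big[e^{Y_j-x};\,Y_j<x\big]\le\sum_{k\ge0}e^{-k}\sum_j\PP(x-k-1\le Y_j\le x-k)\le2C.
\]
The squared entries for the scaling functions all form one and the same probability distribution on $\Z^d$, so they contribute at most $1$ to $t\,\cN(t)$. Hence $t\,\cN(t)\le C_p:=1+2C$ for every $t>0$. Letting $t\uparrow\mu_N^*$ gives $N\mu_N^*\le C_p$, which completes the proof of Theorem \ref{thm:dimension}.

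\section{Asymptotic Incoherence and Variable Density Sampling}\label{sec:cs}

In recovery guarantees based on local coherence \cite{KW,AS}, frequencies are drawn from a finite set $\Omega$ with probabilities proportional to an upper bound for $\mu_n$. Up to logarithmic factors, a sufficient number of samples is the sparsity times the sum of that bound over $\Omega$. The smallest such sum is $\sum_{n\in\Omega}\mu_n$, and Theorem \ref{thm:general} gives
\[
\max_{\#\Omega=N}\,\sum_{n\in\Omega}\mu_n\sim\kappa(B)\log N
\]
for every compactly supported wavelet basis. Thus roughness of the wavelet affects where the samples should be placed, as in Theorem \ref{thm:orderings} and Example \ref{ex:rough}, but the growth of this factor is always logarithmic. By Theorem \ref{thm:dimension}, its coefficient is exponential in $d$ for the separable basis and at most $1/\log2$ for the cyclic basis.

This comparison concerns coherence only. A given signal may have different sparsities in the two bases, and we do not claim a lower bound on the number of samples needed for recovery.

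\end{document}
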